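\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\opH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\F_q}
\newcommand{\Gfq}{G(\Fq)}
\newcommand{\Tfq}{T(\Fq)}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[First Cohomology via the Steinberg Relations]{First Cohomology for Finite Groups of Lie Type \\ via the Steinberg Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

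\begin{document}

\begin{abstract}
Let $G$ be a simple, simply connected algebraic group, split over $\F_p$, and let $q$ be a power of $p$. The University of Georgia VIGRE Algebra Group proved, under mild conditions on $p$ and $q$, that restriction $\opH^1(G,L(\lambda)) \to \opH^1(\Gfq,L(\lambda))$ is an isomorphism whenever $\lambda$ lies below a fundamental weight. We give a short elementary proof, which works for every odd $q>3$ (with $q>5$ in type $E_8$). Given an extension of $\Gfq$-modules, we interpolate the action of each root subgroup by a polynomial and check that these polynomials satisfy Steinberg's relations. We then recover the known values of the cohomology groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Let $G$ be a simple, simply connected algebraic group over an algebraically closed field $k$ of characteristic $p>0$, split over $\F_p$, and let $q=p^r$. For a finite dimensional rational $G$-module $M$, the group $\opH^1(G,M)$ is usually more accessible than $\opH^1(\Gfq,M)$. One therefore wants to know when the restriction map between them is an isomorphism.

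Cline, Parshall and Scott \cite{CPS} computed $\opH^1(\Gfq,M)$ for minimal modules by studying cocycles on root subgroups. With van der Kallen \cite{CPSK} they compared rational and finite group cohomology for large $q$. Jantzen \cite{Jan97} showed that restriction is an isomorphism in degree one if the highest weights $\lambda$ of the composition factors of $M$ satisfy $(\lambda,\alpha_0^\vee) \leq q-2p^{r-1}-2$, with a smaller bound in type $G_2$; see \cite[\S 5.5]{Nak}. For the smallest fields this bound excludes many fundamental weights.

The University of Georgia VIGRE Algebra Group \cite{UGA1} proved the isomorphism for all simple modules $L(\lambda)$ with $\lambda$ below a fundamental weight, for $q$ as small as $5$. Their proof passes from $\Gfq$ to the Frobenius kernel $U_1$ of a maximal unipotent subgroup, by Weil restriction and spectral sequences. It then determines $\opH^1(U_1,L(\lambda))$, using results of Andersen and a case analysis of rank two subsystems. In \cite{UGA2} they simplified the first step by means of the filtration of $\ind_{\Gfq}^G k$ due to Bendel, Nakano and Pillen \cite{BNP}. That approach still requires the structure of $\opH^1(U_r,L(\lambda))$ as a $B/U_r$-module.

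In this paper we show directly that an extension of $k$ by $L(\lambda)$ for $\Gfq$ is already a module for $G$. The one substantial result used is Steinberg's presentation of $G$. The argument needs no infinitesimal groups, spectral sequences, sheaf cohomology or lists of weights, and the root system enters only through a few numerical bounds.

Two of the ingredients are old. Restricting to root subgroups, and comparing weights with the multiples $p^i\alpha$ of roots modulo $q-1$, goes back to \cite{CPS,CPSK}. Constructing a representation by checking the Steinberg relations is a standard use of \cite{Ste}. What we add is the observation that, after interpolation, each relation over $k$ follows from a relation in $\Gfq$ by conjugating with the torus.

\subsection{Main results}

The following theorem is proved in Sections \ref{section:extending} and \ref{section:weights}.

\begin{theorem} \label{main1}
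Let $q>3$ be odd, and assume that $q>5$ if $\Phi$ has type $E_8$. Let $\lambda$ be a dominant weight with $\lambda \leq \omega_j$ for some $j$. Then
\[
\res : \opH^1(G,L(\lambda)) \longrightarrow \opH^1(\Gfq,L(\lambda))
\]
is an isomorphism.
\end{theorem}

This contains \cite[Theorem 1.2.1]{UGA1}, where it is assumed in addition that $p>3$ outside types $A_n$ and $D_n$, and that $p>5$ in type $E_8$. The explicit calculations of \cite[Theorems 1.2.2 and 1.2.3]{UGA1} follow, and we state them together.

\begin{theorem} \label{main2}
Let $q>3$ be odd, and let $\lambda \leq \omega_j$ be dominant. If $\Phi$ is exceptional, assume that $p>3$, and in type $E_8$ that $p>5$. If $\Phi$ has type $E_7$ or $E_8$ and $\lambda$ is not fundamental, assume that $p>7$. Then $\opH^1(\Gfq,L(\lambda))$ is one-dimensional in the following cases, and is zero otherwise:
\begin{enumerate}
\item[(a)] type $C_n$ with $n \geq 3$, where $n+1=\sum_{i=0}^t b_ip^i$ in base $p$, $b_t \neq 0$, and $\lambda$ is the fundamental weight with index $2b_ip^i$ for some $i<t$ with $b_i \neq 0$;
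\item[(b)] type $F_4$, $p=13$, $\lambda=2\omega_4$;
\item[(c)] type $E_7$, with $p=7$, $\lambda=\omega_6$ or with $p=19$, $\lambda=2\omega_1$;
\item[(d)] type $E_8$, $p=31$, $\lambda=2\omega_8$.
\end{enumerate}
\end{theorem}

By Theorem \ref{main1}, this is a statement about $G$ alone. We prove it in Sections \ref{section:classical} and \ref{section:exceptional}. As in \cite{UGA1}, that part relies on published results about Weyl modules, including a theorem of Kleshchev and Sheth. The computer calculation of linkage classes in \cite{UGA1} is replaced by two invariants that can be evaluated by hand.

\subsection{Definitions and notation}

Let $T$ be a maximal torus of $G$ that is split over $\F_p$, with character group $X(T)$, root system $\Phi$ and Weyl group $W$. Put $\E=X(T) \otimes \R$, with the $W$-invariant inner product for which short roots have squared length $2$. The simple roots $\alpha_i$ and fundamental weights $\omega_i$ are numbered as in \cite{Bou}, whose plates are our source for numerical data. We write $\alpha_0$ for the highest short root and $\rho$ for the sum of the $\omega_i$. The simple, Weyl and induced modules of highest weight $\lambda$ are $L(\lambda)$, $V(\lambda)$ and $H^0(\lambda)$. We view $\opH^1(G,M)$ and $\opH^1(\Gfq,M)$ as groups of extensions of $k$ by $M$, rational in the first case.

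Fix Chevalley's root homomorphisms $x_\alpha : k \to G$, so that $hx_\alpha(t)h^{-1}=x_\alpha(\alpha(h)t)$ for $h \in T$. The $x_\alpha(t)$ with $t \in \Fq$ generate $\Gfq$. Two characters of $T$ agree on $\Tfq$ if and only if they are congruent modulo $(q-1)X(T)$. For $t \in k^\times$ set
\[
w_\alpha(t)=x_\alpha(t)x_{-\alpha}(-t^{-1})x_\alpha(t), \qquad h_\alpha(t)=w_\alpha(t)w_\alpha(1)^{-1}.
\]
Then $h_\alpha(t)=\alpha^\vee(t)$, and $w_\alpha(t)$ normalizes $T$ and induces the reflection $s_\alpha$. By Steinberg's theorem \cite[\S 6, Theorem 8 and its corollaries]{Ste}, the abstract group $G$ is generated by the $x_\alpha(t)$, $\alpha \in \Phi$, $t \in k$, with the defining relations
\begin{align}
x_\alpha(s)x_\alpha(t) &= x_\alpha(s+t), \tag{A} \\
[x_\alpha(s),x_\beta(t)] &= \textstyle\prod_{i,j>0} x_{i\alpha+j\beta}(c^{\alpha\beta}_{ij}s^it^j) \qquad (\beta \neq \pm\alpha), \tag{B} \\
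w_\alpha(t)x_\alpha(u)w_\alpha(t)^{-1} &= x_{-\alpha}(-t^{-2}u), \tag{B$'$} \\
h_\alpha(s)h_\alpha(t) &= h_\alpha(st). \tag{C}
\end{align}
The product in (B) runs over the roots $i\alpha+j\beta$ in a fixed order, and the $c^{\alpha\beta}_{ij}$ are integers.

\section{Extending modules from the finite group to the algebraic group} \label{section:extending}

\subsection{A criterion}

In this section $p$ and $q$ are arbitrary.

\begin{theorem} \label{theorem:criterion}
Let $M$ be a finite dimensional rational $G$-module. Suppose that, for every weight $\mu$ of $M$ and every $\alpha \in \Phi$,
\begin{enumerate}
\item[(a)] $(\mu,\alpha^\vee)<q$, and
\item[(b)] if $d \in \{0,1,p,\ldots,p^{r-1}\}$ and $\mu-d\alpha \in (q-1)X(T)$, then $\mu=d\alpha$.
\end{enumerate}
Then $\res:\opH^1(G,M) \to \opH^1(\Gfq,M)$ is an isomorphism.
\end{theorem}

The main point is surjectivity, so fix an exact sequence of $k\Gfq$-modules
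\begin{equation} \label{eq:extension}
0 \to M \to Q \to k \to 0.
\end{equation}
The order of $\Tfq$ is prime to $p$, so $1 \in k$ lifts to a $\Tfq$-fixed vector $e \in Q$. Let $T$ act on $Q=M \oplus ke$ by its given action on $M$ and trivially on $e$. This extends the action of $\Tfq$, and (b) with $d=0$ gives
\begin{equation} \label{eq:fixed}
Q^{\Tfq}=Q^T.
\end{equation}

\subsection{Root subgroups}

A polynomial of degree less than $q$ in each variable is determined by its values on $\Fq$, and those values may be prescribed freely. We refer to this fact as \emph{interpolation}. For each $\alpha \in \Phi$ it gives a unique polynomial
\[
y_\alpha(t)=\sum_{d=0}^{q-1} A_dt^d, \qquad A_d \in \End_k(Q),
\]
whose value at each $t \in \Fq$ is the action of $x_\alpha(t)$ on $Q$. Note that $A_0=1$.

\begin{lemma} \label{lemma:root}
For all $s,t \in k$ and $h \in T$:
\begin{enumerate}
\item $y_\alpha(s)y_\alpha(t)=y_\alpha(s+t)$;
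\item $y_\alpha(t)$ acts as $x_\alpha(t)$ on $M$, and as the identity on $Q/M$;
\item $hy_\alpha(t)h^{-1}=y_\alpha(\alpha(h)t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sides of (1) have degree less than $q$ in $s$ and in $t$, so (1) holds by interpolation.

On the rational module $M$, the element $x_\alpha(t)$ acts by a polynomial in $t$ whose coefficient of $t^d$ maps $M_\mu$ into $M_{\mu+d\alpha}$. If both of these spaces are nonzero, then $2d=(\mu+d\alpha,\alpha^\vee)+(\mu,-\alpha^\vee)<2q$ by (a). This polynomial thus has degree less than $q$, and (2) follows by interpolation.

Statement (3) says that
\begin{equation} \label{eq:homogeneous}
hA_dh^{-1}=\alpha(h)^dA_d \qquad (0 \leq d<q).
\end{equation}
This holds for $h \in \Tfq$ by interpolation. By (2), it also holds on $M$ for all $h \in T$. Suppose first that $d=p^i$. Then $A_de$ lies in $M$ by (2), and $\Tfq$ acts on it through $p^i\alpha$. Hence $A_de \in M_{p^i\alpha}$ by (b), which proves \eqref{eq:homogeneous} for $d=p^i$. For any $0<d<q$, let $p^i$ be the largest power of $p$ dividing $d$. Comparing coefficients in (1) gives
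\[
A_{p^i}A_{d-p^i}=\binom{d}{p^i}A_d, \qquad \text{where } \binom{d}{p^i} \equiv \frac{d}{p^i} \not\equiv 0 \pmod p.
\]
So \eqref{eq:homogeneous} follows by induction on $d$.
\end{proof}

\subsection{The relations}

\begin{lemma} \label{lemma:relations}
There is a homomorphism $\pi:G \to GL(Q)$ with $\pi(x_\alpha(t))=y_\alpha(t)$ for all $\alpha \in \Phi$ and $t \in k$. Its restriction to $T$ is the action defined above.
\end{lemma}

\begin{proof}
We check Steinberg's relations for the $y_\alpha(t)$. They hold whenever the parameters lie in $\Fq$, because $Q$ is a $\Gfq$-module. Relation (A) is Lemma \ref{lemma:root}(1).

Relation (B) is trivial if $st=0$. Otherwise, since $\alpha$ and $\beta$ are linearly independent, there is $h \in T$ with $\alpha(h)=s$ and $\beta(h)=t$. By Lemma \ref{lemma:root}(3), conjugation by $h$ turns the relation with parameters $(1,1)$ into the relation with parameters $(s,t)$.

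Put $n_\alpha(t)=y_\alpha(t)y_{-\alpha}(-t^{-1})y_\alpha(t)$, so that $hn_\alpha(t)h^{-1}=n_\alpha(\alpha(h)t)$ for $h \in T$. The operator $n=n_\alpha(1)$ is the action of $w_\alpha(1) \in \Gfq$. By interpolation, $ny_\alpha(u)n^{-1}=y_{-\alpha}(-u)$ for all $u \in k$. Conjugating by an element $h$ with $\alpha(h)=t$ gives $n_\alpha(t)y_\alpha(tu)n_\alpha(t)^{-1}=y_{-\alpha}(-t^{-1}u)$, which is (B$'$).

Finally, let $h=\alpha^\vee(u)$ with $u \in k^\times$. Since $w_\alpha(1)$ normalizes $\Tfq$, the operator $n$ stabilizes $Q^T$ by \eqref{eq:fixed}. Hence $nh^{-1}n^{-1}$ and $h$ both fix $e$. They also agree on the $G$-module $M$, so they are equal. Therefore
\[
n_\alpha(u^2)\,n^{-1}=hnh^{-1}n^{-1}=h^2=\alpha^\vee(u^2) \quad \text{on } Q.
\]
Every element of $k^\times$ is a square, so (C) holds and $\pi$ exists. The same formula identifies $\pi$ on the subgroups $\alpha^\vee(k^\times)$, and these generate $T$.
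\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:criterion}]
The homomorphism $\pi$ is a morphism of varieties on $T$ and on each root subgroup. It is therefore a morphism on the open cell of $G$, which as a variety is the product of these subgroups, and by translation it is a morphism on $G$. It extends the action of $\Gfq$, since the two agree on generators. By Lemma \ref{lemma:root}(2), it makes \eqref{eq:extension} an exact sequence of rational $G$-modules, with the given actions on $M$ and $k$. Thus $\res$ is surjective.

Now suppose that a rational extension $Q$ of $k$ by $M$ splits over $\Gfq$, and let $e \in Q \setminus M$ be fixed by $\Gfq$. By (b) with $d=0$, the vector $e$ is fixed by $T$. It is fixed by each $x_\alpha(1)$, hence by the $T$-conjugates $x_\alpha(t)$, hence by $G$. Thus $\res$ is injective.
\end{proof}

\section{Constraints on weights} \label{section:weights}

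\subsection{Norms on the weight lattice}

Condition (b) will follow from the triangle inequality.

\begin{lemma} \label{lemma:norm}
There is a $W$-invariant norm on $\E$ such that $\norm{\nu} \geq 1$ for all nonzero $\nu \in X(T)$, $\norm{\omega_j} \leq \ell$ for all $j$, and $\norm{\alpha} \leq m$ for all $\alpha \in \Phi$, with $\ell$ and $m$ as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
 & A_n,\,C_n & B_n,\,D_n & E_6 & E_7 & E_8 & F_4 & G_2 \\ \hline
\ell & 1 & 2 & \sqrt{9/2} & \sqrt{8} & \sqrt{15} & \sqrt{6} & \sqrt{3} \\
m & 2 & 4/3 & \sqrt{3/2} & \sqrt{4/3} & 1 & \sqrt{2} & \sqrt{3}
\end{array}
\]
Here $B_2$ is counted as $C_2$. In particular, outside type $E_8$ one has $m \leq 2$ and $\ell+m<4$.
\end{lemma}

\begin{proof}
In the classical types we use the usual coordinates $\xi=(\xi_i)$. Take $\norm{\xi}=\max|\xi_i-\xi_j|$ in type $A_n$, and $\norm{\xi}=\max|\xi_i|$ in type $C_n$. These norms are integer valued on $X(T)$, and the bounds are immediate. In types $B_n$ and $D_n$ with $n \geq 3$, the weight lattice is $\Z^n \cup (\Z+\frac12)^n$, and we take
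\[
\norm{\xi}=\max\Bigl\{\max_i|\xi_i|,\ \frac2n\sum_i|\xi_i|\Bigr\}.
\]
Nonzero weights have norm at least $1$. Fundamental weights have coordinates in $[-1,1]$, hence norm at most $2$. Roots have norm at most $\max\{1,4/n\} \leq 4/3$.

In the exceptional types, rescale the Euclidean norm so that the shortest fundamental weight has norm $1$. Every nonzero weight is conjugate to a nonempty sum of fundamental weights, and $(\omega_i,\omega_j) \geq 0$, so its norm is at least $1$. In types $E_6,E_7,E_8,F_4,G_2$ respectively, the least and greatest values of $(\omega_j,\omega_j)$ are
\[
(\tfrac43,6), \quad (\tfrac32,12), \quad (2,30), \quad (2,12), \quad (2,6),
\]
and the long roots have squared length $2,2,2,4,6$. This gives the table. The largest value of $\ell+m$ outside type $E_8$ is $\sqrt8+\sqrt{4/3}<2.83+1.16<4$.
\end{proof}

\subsection{The isomorphism with \texorpdfstring{$G$}{G} cohomology}

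\begin{proof}[Proof of Theorem \ref{main1}]
We apply Theorem \ref{theorem:criterion} to $M=L(\lambda)$. Let $\mu$ be a weight of $M$. Every $W$-conjugate of $\mu$ is $\leq \omega_j$, so $\mu$ lies in the convex hull of $W\omega_j$.

It follows that $(\mu,\alpha^\vee) \leq (\omega_j,\alpha_0^\vee)$ for all $\alpha \in \Phi$. The right side is a coefficient of the highest coroot. It is at most $6$ in type $E_8$ and at most $4$ otherwise, so (a) holds.

It also follows that $\norm{\mu} \leq \ell$. Outside type $E_8$ we have $(p-2)p^{r-1} \geq 3$, because $q>3$ is odd, and so
\[
\ell+p^{r-1}m=(\ell+m)+(p^{r-1}-1)m<2p^{r-1}+2 \leq q-1.
\]
In type $E_8$ we have $(p-1)p^{r-1} \geq 6$, and so $\ell+p^{r-1}m<4+p^{r-1} \leq q-1$. Now if $\mu-d\alpha=(q-1)\nu$ with $\nu \in X(T)$ and $0 \leq d \leq p^{r-1}$, then $(q-1)\norm{\nu} \leq \ell+p^{r-1}m<q-1$. Hence $\nu=0$, and (b) holds.
\end{proof}

\begin{remark}
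For the norm $\norm{\xi}=\max_{\alpha \in \Phi}(\xi,\alpha^\vee)$, roots have norm at most $2$ outside type $G_2$. With this norm, the same argument recovers the bound of Jantzen quoted in the introduction.
\end{remark}

\section{Results for Classical Groups} \label{section:classical}

By Theorem \ref{main1}, it is enough to prove Theorem \ref{main2} with $G$ in place of $\Gfq$. We use the standard isomorphism \cite[II.2.12, II.2.14]{Jan03}
\[
\opH^1(G,L(\lambda)) \cong \Hom_G(\rad V(\lambda),k).
\]
In particular, the cohomology vanishes if $V(\lambda)$ is simple, as it is for $\lambda=0$. In the classical types, a nonzero dominant weight below a fundamental weight is itself fundamental, as one sees in the usual coordinates.

\subsection{Types \texorpdfstring{$A_n$, $B_n$, $D_n$}{An, Bn, Dn}}

For $p>2$ every $V(\omega_j)$ is simple \cite[II.8.21]{Jan03}, so $\opH^1(G,L(\omega_j))=0$. This includes type $C_2=B_2$.

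\subsection{Type \texorpdfstring{$C_n$}{Cn}}

Let $n \geq 3$ and $p>2$, and write $n+1-j=\sum a_ip^i$ in base $p$. Kleshchev and Sheth \cite[Corollary 3.6(ii), as corrected]{KS} proved that $\opH^1(G,L(\omega_j))$ has dimension at most one. It is nonzero exactly when $j=2(p-a_i)p^i$ for some $i$ such that $a_i>0$ and either $a_{i+1}<p-1$ or $j<2p^{i+1}$.

We rewrite this as in \cite[\S 5.2]{UGA1}. The inequality $j<2p^{i+1}$ is automatic. If $j=2bp^i$ with $0<b<p$, then the $i$-th digit of $n+1$ satisfies $b_i \equiv a_i+2b \pmod p$, so $a_i=p-b$ if and only if $b=b_i$. The condition is therefore that $j=2b_ip^i$ with $b_i \neq 0$. Finally, $j \leq n$ forces $i<t$. This is case (a) of Theorem \ref{main2}.

\section{Results for Exceptional Groups} \label{section:exceptional}

\subsection{Two invariants of linkage}

For a dominant weight $\lambda$, set
\[
\kappa(\lambda)=\tfrac12(\lambda,\lambda+2\rho), \qquad N_p(\lambda)=\#\{\alpha \in \Phi^+ : p \text{ divides } (\lambda+\rho,\alpha^\vee)\}.
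\]

\begin{lemma} \label{lemma:linkage}
Suppose that $\opH^1(G,L(\lambda)) \neq 0$. Then $\lambda$ is a nonzero element of $\Z\Phi$, the prime $p$ divides $\kappa(\lambda)$, $N_p(\lambda)=N_p(0)$, and $p<(\lambda+\rho,\alpha_0^\vee)$.
\end{lemma}

\begin{proof}
By the linkage principle \cite[II.6.17]{Jan03}, $\lambda+\rho=w\rho+p\nu$ for some $w \in W$ and $\nu \in \Z\Phi$. Hence $\lambda \in \Z\Phi$ and $N_p(\lambda)=N_p(0)$. Also $\kappa(\lambda)=p(w\rho,\nu)+\frac12p^2(\nu,\nu) \in p\Z$. Finally, $V(\lambda)$ is simple if $\lambda=0$ or if $(\lambda+\rho,\alpha_0^\vee) \leq p$ \cite[II.5.6]{Jan03}.
\end{proof}

The values of $\kappa$ are listed in the Appendix. Under the hypotheses of Theorem \ref{main2}, the condition $p \mid \kappa(\lambda)$ leaves the cases (b)--(d) of that theorem and seven further pairs $(p,\lambda)$, all in type $E_8$:
\begin{gather*}
(7,\omega_3), \quad (67,2\omega_1+\omega_8), \quad (11,\omega_3+\omega_8), \quad (19,\omega_1+2\omega_8), \quad (23,\omega_2+\omega_7), \\
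(31,\omega_7+\omega_8), \quad (31,\omega_6+\omega_8).
\end{gather*}

\subsection{Vanishing in type \texorpdfstring{$E_8$}{E8}}

For $p=7$ the module $V(\omega_3)$ is simple \cite[\S 4.6]{Jan91}. The second pair is excluded by Lemma \ref{lemma:linkage}, since there $(\lambda+\rho,\alpha_0^\vee)=35$.

The next three pairs have $N_p(\lambda) \neq N_p(0)$. In the coordinates of \cite{Bou} we have $\rho=(0,1,2,3,4,5,6,23)$. The roots are the vectors $\pm\varepsilon_i\pm\varepsilon_j$, together with the vectors $\frac12(\pm1,\ldots,\pm1)$ having an even number of minus signs. The table shows the contributions of these two kinds of root to $N_p(\lambda)$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ccccc}
\hline
p & \lambda & \lambda+\rho & N_p(\lambda) & N_p(0) \\ \hline
11 & \omega_3+\omega_8 & \frac12(-1,3,5,7,9,11,15,55) & 3+6 & 8 \\
19 & \omega_1+2\omega_8 & (0,1,2,3,4,5,8,27) & 1+3 & 3 \\
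23 & \omega_2+\omega_7 & \frac12(1,3,5,7,9,13,15,55) & 1+2 & 2 \\ \hline
\end{array}
\]

For the last two pairs we use the argument of \cite[\S 6.4]{UGA1}. When $p=31$, the weight $0$ lies in the lowest alcove and $\omega_8$ lies in its closure. The translation functor $T_0^{\omega_8}$ is exact, and sends $H^0(w \cdot 0)$ to $H^0(w \cdot \omega_8)$ for each $w$ in the affine Weyl group \cite[II.7.6, II.7.11]{Jan03}. In particular $T_0^{\omega_8}k \neq 0$. The affine simple reflection acts by $s_0 \cdot \xi=\xi+(2-(\xi,\alpha_0^\vee))\omega_8$, so
\begin{align*}
s_0s_8 \cdot 0 &= \omega_7+\omega_8, & s_0s_8 \cdot \omega_8 &= 2\omega_7-\omega_8, \\
s_0s_8s_7 \cdot 0 &= \omega_6+\omega_8, & s_0s_8s_7 \cdot \omega_8 &= \omega_6+\omega_7-\omega_8.
\end{align*}
The weights on the right are not dominant, so $T_0^{\omega_8}H^0(\lambda)=0$ for both weights $\lambda$ on the left. Hence $k$ is not a composition factor of $H^0(\lambda)$, nor of $V(\lambda)$, and $\opH^1(G,L(\lambda))=0$.

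\subsection{The nonzero groups}

In the remaining four cases, Weyl's formula and L\"ubeck's tables \cite{Lub} give the following dimensions.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{ccccc}
\hline
\Phi & p & \lambda & \dim V(\lambda) & \dim L(\lambda) \\ \hline
F_4 & 13 & 2\omega_4 & 324 & 323 \\
E_7 & 7 & \omega_6 & 1539 & 1538 \\
E_7 & 19 & 2\omega_1 & 7371 & 7370 \\
E_8 & 31 & 2\omega_8 & 27000 & 26999 \\ \hline
\end{array}
\]
In each case $\rad V(\lambda) \cong k$, so $\opH^1(G,L(\lambda)) \cong k$. This completes the proof of Theorem \ref{main2}.

\section{Appendix}

\subsection{Values of \texorpdfstring{$\kappa$}{kappa}}

The table below is used only in Section \ref{section:exceptional}. It lists the nonzero dominant weights $\lambda \in \Z\Phi$ that lie below a fundamental weight, each followed by $\kappa(\lambda)$. These are the weights below $\omega_2$ in types $G_2$ and $F_4$, and below $\omega_4$ in types $E_n$. They satisfy $(\lambda,\alpha_0^\vee) \leq 3,4,3,4,6$ in the five types shown, and one finds them by writing the few dominant weights within this bound in terms of simple roots. The lists agree with \cite[\S 7.1]{UGA1}.

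\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cllll}
\hline
$G_2$ & $\omega_1$: 6 & $\omega_2$: 12 & & \\ \hline
$F_4$ & $\omega_4$: 12 & $\omega_1$: 18 & $\omega_3$: 24 & $2\omega_4$: 26 \\
 & $\omega_1+\omega_4$: 32 & $\omega_2$: 36 & & \\ \hline
$E_6$ & $\omega_2$: 12 & $\omega_1+\omega_6$: 18 & $\omega_4$: 24 & \\ \hline
$E_7$ & $\omega_1$: 18 & $\omega_6$: 28 & $2\omega_7$: 30 & $\omega_3$: 36 \\
 & $2\omega_1$: 38 & $\omega_2+\omega_7$: 42 & $\omega_1+\omega_6$: 48 & $\omega_4$: 54 \\ \hline
$E_8$ & $\omega_8$: 30 & $\omega_1$: 48 & $\omega_7$: 60 & $2\omega_8$: 62 \\
 & $\omega_2$: 72 & $\omega_1+\omega_8$: 80 & $\omega_6$: 90 & $\omega_7+\omega_8$: 93 \\
 & $3\omega_8$: 96 & $\omega_3$: 98 & $2\omega_1$: 100 & $\omega_2+\omega_8$: 105 \\
 & $\omega_1+\omega_7$: 112 & $\omega_1+2\omega_8$: 114 & $\omega_5$: 120 & $\omega_6+\omega_8$: 124 \\
 & $\omega_1+\omega_2$: 125 & $2\omega_7$: 126 & $\omega_3+\omega_8$: 132 & $2\omega_1+\omega_8$: 134 \\
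 & $\omega_2+\omega_7$: 138 & $\omega_1+\omega_6$: 144 & $\omega_4$: 150 & \\ \hline
\end{tabular}
\end{center}

\end{document}
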